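\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)}}
\newtheorem{mainresult}{Theorem}
\newtheorem*{known}{Albrechtsen's Refinement Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\tN}{\tilde N}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}
\newcommand{\sm}{\smallsetminus}

\title[Refining trees of tangles: tangles of all orders]{Refining trees of tangles in abstract separation systems:\\ tangles of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tree-of-tangles theorem and the tangle-tree duality theorem were merged into a single theorem by Erde for graphs, and by Albrechtsen for abstract separation systems. Their results concern the tangles of one fixed order.

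We extend them to the tangles of all orders at once. A canonical tree of tangles can be refined so that every maximal tangle has a node of its own, every other node is too small to be home to a tangle, and separations of high order occur only around tangles of high order. This is new also for graphs, where the parts of the maximal tangles can moreover be made as small as possible. We show that one cannot go further and ask for the fixed-order theorem to hold in one tree for every order.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-tangle locates a highly connected region of a graph by pointing, for every separation of order less than $k$, to the side on which most of this region lies. The theory of tangles rests on two theorems of Robertson and Seymour \cite{RS}. The \emph{tree-of-tangles theorem} provides a tree-decomposition that distinguishes all the maximal tangles of a graph, whatever their orders. The \emph{tangle-tree duality theorem} says that a graph without a $k$-tangle has a tree-decomposition of adhesion less than $k$ whose parts are all too small to be home to one.

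Erde \cite{Erde} merged these theorems for fixed $k$: a canonical tree-decomposition that distinguishes the $k$-tangles can be refined so that each part is home to a $k$-tangle or is too small for this. Albrechtsen carried his result over to abstract separation systems, in which tangles are defined by excluding a set $\cF$ of stars.

\begin{known}[{\cite[Theorem 1]{A1}}]
Let $S$ be a submodular separation system, and let $\cF$ be a friendly set of stars that is invariant under the automorphisms of $S$. Then some invariant nested set that distinguishes the $\cF$-tangles of $S$ extends to a nested set each of whose nodes lies in $\cF$ or is home to an $\cF$-tangle.
\end{known}

\noindent Definitions are given in Section~\ref{sec:def}. In a sequel \cite{A2} she showed that the parts which are home to a tangle can be optimised too, in graphs and, under a further condition on $\cF$, in distributive universes.

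All these theorems fix the order of the tangles, and their proofs depend on this. To refine a node they need, behind each of its separations, a tangle that orients every separation used in the refinement. In a tree that distinguishes the tangles of all orders, there may only be a tangle of much lower order there. Tangles of different orders do appear in the work of Elbracht, Kneip and Teegen \cite{EKT}, who derive a tree of tangles from duality but do not refine its nodes into $\cF$. They also appear in the tangle structure trees of von Bergen and Diestel \cite{vBD}, which display tangles together with certificates for their absence, but whose separations need not be nested.

In this paper we remove the restriction to one order. We work with \emph{graded submodular} separation systems. These include the separations of a graph with their usual order, as well as every submodular separation system with a constant order function. As in the proofs in \cite{A1,Erde}, our refinements are $S$-trees: trees whose edges carry nested separations, so that each node $t$ has a star $\sigma_t$. We say that an $S$-tree \emph{displays the tangles} if
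\begin{enumerate}[label=(D\arabic*)]
\item every maximal tangle $P$ lives at a node $t_P$, and these nodes are distinct;
\item the star of every other node lies in $\cF$;
\item for every $k\ge1$, each component of the subgraph formed by the edges of order at least $k$ contains the node $t_P$ of a tangle $P$ of order greater than $k$.
\end{enumerate}

\begin{mainresult}\label{thm:1}
Let $S$ be a graded submodular separation system, and let $\cF$ be a friendly set of stars in $S$. Then there is a nested set $\tN\subseteq S$ such that:
\begin{itemize}
\item $\tN$ distinguishes the $\cF$-tangles of all orders efficiently, and is fixed under all automorphisms of $S$ that preserve $\cF$ and the order function;
\item some $S$-tree refines $\tN$ and displays the tangles.
\end{itemize}
\end{mainresult}

For a constant order function this is Albrechtsen's theorem, with the same hypotheses. In general, (D3) makes one tree describe every order. Given $k$, contract all its edges of order at least $k$. Then distinct $k$-tangles live at distinct nodes, and every node
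\begin{equation}\label{eq:three}
\text{is home to a $k$-tangle, has its star in $\cF$, or is $t_P$ for a maximal tangle $P$ of order $<k$.}
\end{equation}
Indeed, a contracted component is home to a $k$-tangle by (D3), and (D1) and (D2) apply to the remaining nodes.

One would like to omit the third alternative in \eqref{eq:three}, and so obtain Erde's theorem for every $k$ in a single tree. We show that this is impossible, even for graphs and two consecutive orders (Example~\ref{ex:1}). Nor can graded submodularity be replaced by its natural non-strict form (Example~\ref{ex:2}).

Our second result allows us to prescribe $\tN$, provided its separations are `good', and to optimise the nodes $t_P$. A star in $P$ is \emph{exclusive} if every tangle not included in $P$ lives behind one of its elements. A \emph{cost function} is a measure of stars that shifting does not increase, such as their number of elements.

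\begin{mainresult}\label{thm:2}
Let $S$ and $\cF$ be as in Theorem~\ref{thm:1}, and fix a cost function. Let $\tN$ be a nested set of good separations that distinguishes the $\cF$-tangles efficiently. Then some $S$-tree refines $\tN$ and displays the tangles in such a way that each $\sigma_{t_P}$ is an exclusive star in $P$ of minimum cost.
\end{mainresult}

The set $\tN$ that we construct for Theorem~\ref{thm:1} is good, so the two theorems combine for invariant cost functions. Theorem~\ref{thm:2} contains \cite[Theorem~2]{A1}, and it extends \cite[Theorem~1.3]{A2} to all orders (Corollary~\ref{cor:max}). For graphs it gives the following.

\begin{mainresult}\label{thm:3}
Let $G$ be a graph, let $1\le a\le b\le |G|$, and let $\cP$ be the set of tangles of $G$ of orders $a,\dots,b$. Consider a tree-decomposition that distinguishes $\cP$ efficiently and each of whose edges distinguishes two tangles in $\cP$ efficiently. It has a refinement of adhesion less than $b$ such that:
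\begin{enumerate}
\item every maximal $P\in\cP$ lives at a node $t_P$ of its own, whose part has minimum size among the interiors of the stars in $P$ that are exclusive with respect to $\cP$;
\item the star of every other node consists of at most three separations whose small sides cover $G$;
\item for every $k\ge a$, each component of the subgraph formed by the tree edges of order at least $k$ contains the node $t_P$ of a tangle $P$ of order greater than $k$.
\end{enumerate}
\end{mainresult}

The canonical trees of tangles from \cite{DHL} satisfy the premise. The case $a=b$ is \cite[Theorem~1.2]{A2}, which in turn strengthens Erde's theorem for graph tangles.

\section{Abstract separation systems and tangles}\label{sec:def}

We follow \cite{A1,ASS}, except that we use only oriented separations and write them without arrows.

\subsection{Separation systems}

A \emph{universe} is a lattice $U$ with an order-reversing involution $s\mapsto s^*$. Throughout, $S\subseteq U$ is a finite set, closed under ${}^*$, with $s\ne s^*$ for all $s\in S$. If $s\le s^*$, then $s$ is \emph{small} and $s^*$ is \emph{co-small}. Two separations $r,s$ are \emph{nested} if one of $r,r^*$ lies below one of $s,s^*$. Nested sets are understood to be closed under ${}^*$. A set $\tau\subseteq S$ is a \emph{star} if $r\le s^*$ for all distinct $r,s\in\tau$. For sets $\sigma,\tau$ we write $\sigma\le\tau$ if each element of $\sigma$ lies below an element of $\tau$.

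An \emph{automorphism} of $S$ is an automorphism of the poset $S$ that commutes with ${}^*$. It need not respect the operations $\vee,\wedge$ of $U$. We write $r\sqcup s$ and $r\sqcap s$ for the supremum and infimum in the poset $S$, when they exist. Automorphisms do respect these, and $r\sqcup s=r\vee s$ whenever $r\vee s\in S$.

We fix an \emph{order function} $|\cdot|\colon S\to\{0,1,2,\dots\}$ with $|s|=|s^*|$, put $|x|:=\infty$ for $x\in U\sm S$, and let $S_k:=\{s:|s|<k\}$. We call $S$ \emph{graded submodular} if all $r,s\in S$ with $|s|\le|r|$ satisfy
\begin{equation}\tag{S}
\min\{|r\vee s|,|r\wedge s|\}\le|s|\qquad\text{or}\qquad\max\{|r\vee s|,|r\wedge s|\}<|r|.
\end{equation}
We assume this from now on, and use it through two immediate consequences, valid for all $r,s\in S$:
\begin{gather}
|r\vee s|\le|r|\quad\text{or}\quad|r\wedge s|\le|s|;\tag{S0}\\
\text{if $|s|<|r|$ and $|r\wedge s|>|s|$, then $|r\vee s|<|r|$.}\tag{S1}
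\end{gather}
By (S0), each $S_k$ is \emph{submodular}: it contains $r\vee s$ or $r\wedge s$ for all $r,s\in S_k$. For the constant order function $0$, condition (S) says precisely that $S$ is submodular. It also follows from the usual inequality $|r\vee s|+|r\wedge s|\le|r|+|s|$.

Let $x,z\in S$. We say that $z$ \emph{emulates} $x$ if $x\le z$ and $|y\vee z|\le|y|$ for all $y\in S$ with $y\ge x$. Then $|z|\le|x|$, and $y\vee z$ emulates $y$ for each such $y$. The following is a graded form of \cite[Lemma~13]{DEW}.

\begin{lemma}\label{lem:sep}
For all $r\le s$ in $S$ there is $t\in S$ such that $t$ emulates $r$ and $t^*$ emulates $s^*$.
\end{lemma}

\begin{proof}
Let $t\in S$ be minimal such that $r\le t\le s$ and $|y\wedge t|\le|y|$ for all $y\le s$ in $S$; note that $s$ is a candidate. Then $t^*$ emulates $s^*$. Suppose that $t$ does not emulate $r$, and choose $x\ge r$ in $S$ maximal with $|x\vee t|>|x|$.

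Let $y\le s$ be in $S$, and put $y':=y\wedge t$. If $|x\wedge y'|>|y'|$, then $x\vee y'>x$, and $|x\vee y'|\le|x|$ by (S0). As $(x\vee y')\vee t=x\vee t$, this contradicts the choice of $x$. Hence $|y\wedge(t\wedge x)|\le|y'|\le|y|$. Taking $y=s$ shows that $t\wedge x\in S$, so $t\le x$ by the minimality of $t$. But then $x\vee t=x$, a contradiction.
\end{proof}

\subsection{Tangles}

Let $\cF$ be a set of stars in $S$, and let $k\ge1$. An \emph{orientation} of $S_k$ is a subset $P$ that contains exactly one of $s,s^*$ for each $s\in S_k$; we say that $P$ \emph{orients} these $s$. It is \emph{consistent} if it has no distinct elements $r,s$ with $r^*\le s$. A consistent orientation of $S_k$ with no subset in $\cF$ is an \emph{$\cF$-tangle of order $k$}, or just a \emph{$k$-tangle}. A tangle is \emph{maximal} if no other tangle includes it. We write
\[
\hP:=\{x\in U: x\le p\text{ for some }p\in P\},
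\]
and say that $P$ \emph{lives behind} $x$ if $x^*\in\hP$.

A separation $s$ \emph{distinguishes} two tangles if one contains $s$ and the other $s^*$. Such an $s$ exists unless one tangle includes the other, and it distinguishes them \emph{efficiently} if it has minimum order. A set $N$ \emph{distinguishes the tangles efficiently} if it contains such a separation for every distinguishable pair. Equivalently, $N\cap S_k$ distinguishes every two $k$-tangles, for every $k$.

A tangle $P$ is a \emph{profile} if $(r\vee s)^*\notin P$ for all $r,s\in P$. We call $P$ \emph{robust} if there are no $n^*\in P$ and $x\in S$ such that $P$ does not orient $x$ and $x\wedge n,\,x^*\wedge n\in\hP$. This is a variant of the robustness assumed in \cite{DHL} to distinguish tangles of different orders. It is vacuous for a constant order function.

For a star $\tau$, an element $y\in\tau$ and $z\ge y$, the \emph{shift} of $\tau$ from $y$ to $z$ is
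\[
\tau[y,z]:=\{z\}\cup\{f\wedge z^*:f\in\tau\sm\{y\}\}.
\]
The set $\cF$ is \emph{closed under shifting} if the following holds whenever $z$ emulates $x$, and $x$ is not small or $|z|<|x|$: if $\tau\in\cF$, $\{x,x^*\}\not\subseteq\tau$ and $x\le y\in\tau$, then $\tau[y,y\vee z]\in\cF$. We call $\cF$ \emph{friendly} if it is closed under shifting, it contains $\{s^*\}$ for every small $s\in S$, and all its tangles are robust profiles. For the order function $0$, every set that is friendly in the sense of \cite{A1} is friendly in ours.

From now on $\cF$ is friendly. So no tangle $P$ has a co-small element. Consequently, $\hP$ never contains both $x$ and $x^*$, every element of $\hP$ that $P$ orients lies in $P$, and no tangle lives behind a small separation. We use these facts without comment.

\subsection{$S$-trees}

An \emph{$S$-tree} is a finite tree $T$ with a map $\alpha$ that gives each directed edge a \emph{value} in $S$, such that $\alpha(t,t')=\alpha(t',t)^*$, and $\alpha(t',t)\le\alpha(t,t'')$ for all distinct neighbours $t',t''$ of a node $t$. The \emph{star of $t$} is the set $\sigma_t$ of values of the edges directed into $t$. Thus every edge directed towards $t$ has a value below an element of $\sigma_t$. The \emph{leaf separation} of a leaf is the value of the edge leaving it. A tangle $P$ \emph{lives at} $t$, and $t$ is \emph{home} to $P$, if $\sigma_t\subseteq P$. An $S$-tree \emph{refines} $N$ if every element of $N$ is the value of a directed edge.

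The \emph{nodes} of a nested set $N$ are the sets of maximal elements of its consistent orientations. If $N$ has no small elements, then there is an $S$-tree whose directed edges correspond to the elements of $N$ and whose stars are the nodes of $N$ \cite[Theorem~6.9]{TreeSets}.

\subsection{Tangle-tree duality}

We need the following case of the duality theorem of Diestel and Oum.

\begin{theorem}[{\cite[Theorem 4.3, Lemmas 2.1 and 2.3]{DO}}]\label{thm:DO}
Let $\cG$ be a set of stars in $S_k$ that contains $\{s^*\}$ for every small $s\in S_k$. Say that $t\in S_k$ \emph{emulates $r$ for $\cG$} if $t\ge r$, if $y\vee t\in S_k$ for all $y\ge r$ in $S_k$, and if $\tau[y,y\vee t]\in\cG$ whenever $r^*\notin\tau\in\cG$ and $r\le y\in\tau$. Suppose that for all $r\le s$ in $S_k$ such that $r$ and $s^*$ are not small, some $t$ emulates $r$ for $\cG$ while $t^*$ emulates $s^*$ for $\cG$. If $S_k$ has no $\cG$-tangle, then there is an $S_k$-tree all whose stars lie in $\cG$ and in which distinct edges into a node have distinct values.
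\end{theorem}

\begin{corollary}\label{cor:DO}
Let $D\subseteq S$ be down-closed in $S$, and suppose that every $k$-tangle lives behind an element of $D$. Then there is an $S_k$-tree in which every node has its star in $\cF$ or is a leaf whose leaf separation lies in $D$.
\end{corollary}

\begin{proof}
Let $\cG$ consist of the stars in $S_k$ that lie in $\cF$ or have the form $\{y^*\}$ with $y\in D$. There is no $\cG$-tangle of $S_k$. The separations $t$ required in Theorem~\ref{thm:DO} are provided by Lemma~\ref{lem:sep}, because $\cF$ is closed under shifting and $D$ is down-closed.
\end{proof}

\section{Separations close to a tangle}\label{sec:close}

Albrechtsen \cite{A1} introduced separations that are `closely related' to a tangle, and called a separation good if it and its inverse are closely related to tangles. She also showed that there need not be a tree of tangles that consists of good separations and is fixed under all automorphisms of $S$. We therefore relax her notion by building the automorphisms into it.

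Fix a group $\Gamma$ of automorphisms of $S$ that preserve $\cF$ and the order function. It permutes the tangles. We say that $z$ arises from $x$ by a \emph{step} if $\varphi(z)$ emulates $\varphi(x)$ for some $\varphi\in\Gamma$, and write $x\preceq z$ if $z$ arises from $x$ by a sequence of steps. Then $x\le z$ and $|z|\le|x|$. If $\Gamma$ is trivial, or acts by automorphisms of $U$, then $x\preceq z$ just means that $z$ emulates $x$.

Let $P$ be a tangle and $s\in P$. We make the following definitions.
\begin{itemize}
\item $s$ is \emph{close to} $P$ if $m^*\preceq s^*$ for some maximal element $m$ of $P$.
\item $s$ is \emph{efficient in} $P$, as in \cite{vBD}, if $|p|\ge|s|$ for all $p\in P$ with $p\ge s$.
\item $s$ is \emph{good} if $s$ is close to some tangle and $s^*$ is close to some tangle.
\item For $x,z\in S$, we say that $x$ \emph{accepts} $z$ if $x\sqcup z$ exists, $x\preceq x\sqcup z$, and $x\sqcup z\in Q$ for every tangle $Q$ with $x\in Q$ and $z\in\hQ$.
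\end{itemize}
All these notions are invariant under $\Gamma$. So when we prove something about them for a single step, we may assume that this step is an emulation. For a constant order function, separations that are good in the sense of \cite{A1} are good in our sense, for every $\Gamma$.

\begin{lemma}\label{lem:prof}
If $y\in P$ and $z\in\hP$, and $P$ orients $y\vee z$, then $y\vee z\in P$.
\end{lemma}

\begin{proof}
Put $v:=y\vee z$, and let $z\le p\in P$. By (S0), $P$ orients $v\vee p$ or $v\wedge p$. In the first case $v\vee p=y\vee p$ lies in the profile $P$, and hence so does $v$. In the second case $v\wedge p\in P$, and so $v=y\vee(v\wedge p)\in P$.
\end{proof}

\begin{lemma}\label{lem:acc}
Let $x,z,s\in S$.
\begin{enumerate}
\item If $x\preceq z$, then every $y\in S$ with $y\ge x$ accepts $z$.
\item If $s^*$ is close to a tangle $Q$ that lives behind $x$, then $x$ accepts $s$.
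\item If $s^*$ is close to some tangle $Q$, then $x$ or $x^*$ accepts $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For an emulation this follows from Lemma~\ref{lem:prof}. In general, let $z$ arise by a step from $x'$, where $x\preceq x'$. By induction $y$ accepts $x'$, and $y\sqcup x'$ accepts $z$. As $x'\le z$, it follows that $y$ accepts $z$.

For (ii) and (iii), let $n^*$ be a maximal element of $Q$ with $n\preceq s$. Call $y\in S$ \emph{bad} if $|y\vee n|>|y|$. For bad $y$, the tangle $Q$ orients $y\wedge n$ by (S0). It does not contain $y^*\vee n^*$, since otherwise $y^*\le n^*$ by maximality, and then $y\vee n=y$. Hence $y\wedge n\in Q$, and $y^*\notin\hQ$ by Lemma~\ref{lem:prof}.

If no $y\ge x$ is bad, then $x\vee n$ emulates $x$, so $x$ accepts $n$ by Lemma~\ref{lem:prof}. By (i), $x\vee n$ accepts $s$, and therefore $x$ accepts $s$. This proves (ii). If (iii) fails, there are bad $y\ge x$ and $y'\ge x^*$. Then $Q$ does not orient $x$, and $x\wedge n,\,x^*\wedge n\in\hQ$. This contradicts the robustness of $Q$.
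\end{proof}

If $\Gamma$ is trivial, the proof shows that the suprema in Lemma~\ref{lem:acc} are those of $U$.

\begin{lemma}\label{lem:close}
Let $P$ be a tangle and $s\in P$.
\begin{enumerate}
\item If $s$ is close to $P$ and $s^*\preceq t^*$, then $t$ is close to $P$. The same holds for `efficient in $P$'.
\item If $s$ is close to $P$, then $p^*\preceq(p\sqcap s)^*$ for all $p\in P$. In particular, $s$ is efficient in $P$.
\item The maximal elements of $P\cap S_k$ are close to $P$. A separation close to $P$ is close to every tangle that includes $P$.
\item If $s$ is close to $P$ and $s^*$ is close to $Q$, then $P$ and $Q$ agree on $S_{|s|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion is clear. For the second, we may assume that $t^*$ emulates $s^*$. Suppose that $t\le p\in P$ and $|p|<|t|\le|s|$. If $|s\vee p|<|s|$, then $s\vee p\in P$, contrary to the efficiency of $s$. So $|s\wedge p|\le|p|$ by (S1). By emulation, $t=(s\wedge p)\wedge t$ has order at most $|p|$, a contradiction.

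(ii) By Lemma~\ref{lem:acc}(ii), $p^*$ accepts $s^*$.

(iii) Let $m$ be maximal in $P\cap S_k$, and let $m'\ge m$ be maximal in $P$. If some $y\le m'$ in $S$ had $|y\wedge m|>|y|$, then $y\vee m\in P\cap S_k$ by (S0), and so $y\le m$, a contradiction. Thus $m^*$ emulates $m'^*$. The second assertion now follows from (i).

(iv) Suppose that $r\in P$, $r^*\in Q$ and $|r|<|s|$. As $r^*$ accepts $s^*$, the separation $r^*\sqcup s^*$ lies in $Q$ and has order at most $|r|$. This contradicts the efficiency of $s^*$ in $Q$.
\end{proof}

For a star $\sigma$, let $S_\sigma$ be the set of all $x\in S$ such that every $m\in\sigma$ satisfies $m\le x$ or $m\le x^*$. It is closed under ${}^*$, and under $\sqcup$ and $\sqcap$ where these are defined. The next lemma allows us to work inside $S_\sigma$.

\begin{lemma}\label{lem:push}
Let $\sigma$ be a star such that the inverse of each of its elements is close to some tangle.
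\begin{enumerate}
\item For every $x\in S$ there is $x'\in S_\sigma$ such that, among the tangles that include $\sigma$, those containing $x$ contain $x'$, and those containing $x^*$ contain $x'^*$.
\item If $P\supseteq\sigma$ is a tangle and $x\in P\cap S_\sigma$, then some $v\in S_\sigma$ with $x\preceq v$ is close to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the elements $m\in\sigma$ in turn. By Lemma~\ref{lem:acc}(iii), $x$ or $x^*$ accepts $m$. Replace $x$ by $x\sqcup m$ or by $x\sqcap m^*$, respectively. Since $\sigma$ is a star, this preserves the relations $m'\le x$ and $m'\le x^*$ for the elements $m'$ considered earlier.

(ii) Call $t\ge x$ \emph{suitable} if $t$ is close to $P$ and every $m\in\sigma$ satisfies $m\le t$ or $t^*\preceq t^*\sqcup m$. For suitable $t$, let $\bar t$ be the infimum in $S$ of $t$ and all $m^*$ with $m\in\sigma$ and $m\not\le t$. Repeated use of Lemma~\ref{lem:acc}(i) shows that $\bar t$ exists and that $t^*\preceq\bar t^{\,*}$. So $\bar t$ is close to $P$. Moreover $\bar t\in S_\sigma$, and $x\le\bar t$ because $m\not\le t$ implies $m\le x^*$.

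Every maximal element $t\ge x$ of $P$ is suitable by Lemma~\ref{lem:acc}(iii). Hence there is a minimal $v\ge x$ in $S_\sigma$ that is close to $P$. Let $t\le v$ be maximal with $x\preceq t$. By Lemma~\ref{lem:sep} and this maximality, $t^*$ emulates $v^*$, so $t$ is close to $P$.

We check that $t$ is suitable. If $m\le v^*$, then $t^*\sqcup m=t^*$. If $m\le v$ and $t$ accepts $m$, then $m\le t$ by the maximality of $t$. In the remaining case $t^*$ accepts $m$. Now $\bar t\le t\le v$, and the minimality of $v$ gives $t=v$.
\end{proof}

\section{Refining inessential stars}\label{sec:iness}

In this section we extend the refining lemmas \cite[Lemma~3.1]{Erde} and \cite[Section~3]{A1} to tangles of different orders. We keep their method of shifting a tree obtained from duality. The new point is that we first make every edge of this tree efficient in one tangle $P$. Any other tangle can then be followed down to a leaf, even if it orients none of the edges on the way.

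A \emph{$P$-tree} is an $S$-tree with a designated leaf, its \emph{root}, such that every edge directed towards the root has its value in $P$. We call this value the \emph{label} of the edge and of its tail. The label of the edge at the root is the \emph{top label}. A node with label $e$ whose children have labels $f_1,\dots,f_n$ thus has the star $\{e^*,f_1,\dots,f_n\}$. For a down-closed set $D\subseteq S$, a $P$-tree is \emph{over $D$} if every node other than the root has its star in $\cF$ or is a leaf with label in $D$.

A $P$-tree is \emph{reduced} if the labels of any non-root node and of its children are all distinct. Every $P$-tree can be reduced as follows (cf.\ \cite[Section~2]{DO}). If two children of a node have the same label, delete the branch of one of them. If a child of $t$ has the same label as $t$, delete $t$ and the branches of its other children, and attach this child to the parent of $t$. All labels in the deleted branches are small. The top label and the stars of the remaining nodes do not change.

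\begin{lemma}\label{lem:shift}
Let $\ell$ be a leaf, with leaf separation $x$, of a reduced $P$-tree with top label $u$. Let $z$ arise from $x$ by a step. Suppose that $x$ is not small or $|z|<|x|$, and that $\ell$ is the root or $z\le u$. Replace the value $y$ of each edge directed away from $\ell$ by $y\sqcup z$. This yields a $P$-tree in which:
\begin{enumerate}
\item no edge has larger order than before, and labels that were efficient in $P$ still are;
\item every node other than $\ell$ whose star was in $\cF$ still has its star in $\cF$;
\item $\ell$ has leaf separation $z$, and every other leaf separation $f$ has become $f\sqcap z^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $z$ emulates $x$. We clearly obtain an $S$-tree that satisfies (iii), and no order increases. Each label $f$ becomes either $f\vee z\le u$ or $f\wedge z^*$, so it stays in $P$. Efficiency is preserved in the first case because $f\vee z\ge f$, and in the second by Lemma~\ref{lem:close}(i).

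Let $t\ne\ell$, and let $y\ge x$ be the value of the edge into $t$ that comes from $\ell$. As the tree is reduced, no other edge into $t$ has value $y$, and $\sigma_t$ contains no two inverse separations. So $\sigma_t$ becomes $\sigma_t[y,y\vee z]$, which proves (ii).
\end{proof}

If $x$ is not small and $x\preceq z$, we can apply Lemma~\ref{lem:shift} step by step, reducing the tree before each step. The leaf $\ell$ survives these reductions. We call this \emph{shifting $\ell$ to $z$}.

\begin{lemma}\label{lem:eff}
Let $u$ be close to $P$, and let $D\subseteq\hP\cap S$ be down-closed in $S$. Suppose that every tangle that lives behind $u$ lives behind an element of $D$. Then there is a $P$-tree over $D$ with top label $u$ all whose labels are efficient in $P$.
\end{lemma}

\begin{proof}
We use induction on $|u|$. Put $k:=|u|+1$ and $D':=D\cup\{y\in S:y\le u^*\}$. Every $k$-tangle lives behind an element of $D'$, so Corollary~\ref{cor:DO} provides an $S_k$-tree. The tangle $P$ orients its edges, and hence lives at one of its nodes. The star of this node is not in $\cF$, so the node is a leaf with star $\{p\}$, where $p^*\in D'$. Since $D\subseteq\hP$, we have $p\ge u$.

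Taking this leaf as the root, we have a $P$-tree over $D'$ with top label $p$. By Lemma~\ref{lem:close}(ii) we can shift the root to $u^*$, so that the top label becomes $u$. A leaf label $y\le u^*$ now also satisfies $y\le u$. It is therefore small, and $\{y^*\}\in\cF$. Thus the tree is over $D$.

Among all $P$-trees over $D$ with top label $u$ and all orders at most $|u|$, choose a reduced one with the fewest inefficient edges. Suppose that some node $\ell$ has an inefficient label $e$. Then some maximal element $m$ of $P\cap S_{|e|}$ satisfies $m\ge e$. By Lemma~\ref{lem:close}, $m\sqcap u$ is close to $P$ and has order at most $|m|$. Applying Lemma~\ref{lem:sep} to $e\le m\sqcap u$, we obtain $z\le u$ that emulates $e$, is close to $P$, and satisfies $|z|<|e|\le|u|$.

Every tangle that lives behind $z$ lives behind $u$. So by induction there is a $P$-tree over $D$ with top label $z$ and only efficient labels; these have order at most $|z|$. Delete the descendants of $\ell$, apply Lemma~\ref{lem:shift} to give $\ell$ the label $z$, and replace $\ell$ by this tree without its root. The result is again over $D$ with top label $u$ and orders at most $|u|$, and it has fewer inefficient edges. This is a contradiction.
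\end{proof}

\begin{lemma}\label{lem:desc}
Let a non-root node of a $P$-tree have label $e$ and a star in $\cF$, and let the labels $f_1,\dots,f_n$ of its children be efficient in $P$. Then every tangle $Q$ that lives behind $e$ lives behind some $f_i$.
\end{lemma}

\begin{proof}
We may assume that no $f_i$ equals $e$. Let $e^*\le q\in Q$. By Lemma~\ref{lem:sep}, some $z\le q$ with $|z|\le|q|$ emulates $e^*$. Then $z\in Q$. As $e^*$ is not small, we have
\[
\{z,\ f_1\wedge z^*,\ \dots,\ f_n\wedge z^*\}\in\cF.
\]
We claim that $|f_i\wedge z^*|\le|z|$ for all $i$. If $|f_i|\le|z|$, this holds by emulation. If $|f_i|>|z|$ and the claim fails, then $|f_i\vee z^*|<|f_i|$ by (S1). But $f_i\vee z^*\le e\in P$, so this contradicts the efficiency of $f_i$.

Thus $Q$ orients every element of the displayed star. It does not include this star, so $f_i^*\vee z\in Q$ for some $i$. Hence $f_i^*\in\hQ$.
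\end{proof}

We can now prove our refining lemma.

\begin{lemma}\label{lem:ref}
Let $u$ be close to a tangle $P$, and let $\sigma\le\{u\}$ be a star such that the inverse of each $s\in\sigma$ is close to some tangle $Q_s$. Suppose that every tangle that lives behind $u$ lives behind an element of $\sigma$. Then there is a $P$-tree with top label $u$ and only efficient labels, in which each $s\in\sigma$ labels a leaf and every other non-root node has its star in $\cF$.
\end{lemma}

\begin{proof}
Let $D$ be the down-closure of $\sigma$ in $S$. Among the trees provided by Lemma~\ref{lem:eff}, choose one in which as many elements of $\sigma$ as possible label a leaf. Suppose that $s\in\sigma$ does not.

The tangle $Q_s$ lives behind $u$. By repeated use of Lemma~\ref{lem:desc}, it lives behind the label $y\in D$ of some leaf $\ell$. In particular, $y$ is not small. If $y\le s'$ for some $s'\in\sigma\sm\{s\}$, then $y\le s^*\in Q_s$, which is impossible. So $y\le s$, and $y\preceq s$ by Lemma~\ref{lem:acc}(ii). Shift $\ell$ to $s$. The other elements of $\sigma$ lie below $s^*$ and are not small, so those that labelled a leaf still do. This contradicts the choice of the tree.

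Thus each $s\in\sigma$ labels a leaf. Any further leaf with a label $y\le s$ also satisfies $y\le s^*$. So $y$ is small, and $\{y^*\}\in\cF$.
\end{proof}

\section{Refining essential stars}\label{sec:ess}

In this section we prove Theorem~\ref{thm:2}, with `good' referring to any fixed group $\Gamma$ as in Section~\ref{sec:close}.

A \emph{cost function} assigns to each maximal tangle $P$ and each star $\tau\subseteq P$ a value $w_P(\tau)\in\mathbb R\cup\{\infty\}$. We require it to be $\Gamma$-invariant and to satisfy $w_P(\tau[x,z])\le w_P(\tau)$ whenever $z\in P$ emulates $x\in\tau$.

If $x\in\tau\subseteq P$ and $x\preceq z\in P$, we can shift $\tau$ from $x$ to $z$ step by step without raising its cost. The resulting star in $P$ consists of $z$ and some of the separations $f\sqcap z^*$ with $f\in\tau\sm\{x\}$. It contains all of these that are not small: an element is lost only if it coincides with an intermediate separation $x'$, and then $x'\le x'^*$.

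\begin{lemma}\label{lem:ess}
Let $P$ be a maximal tangle, and let $\sigma\subseteq P$ be a star such that the inverse of each $m\in\sigma$ is close to some tangle $Q_m$. For every exclusive star $\tau_0\subseteq P$ there is a star $\tau\ge\sigma$ of separations close to $P$ with $w_P(\tau)\le w_P(\tau_0)$.
\end{lemma}

\begin{proof}
Consider the stars $\tau\subseteq P$ of cost at most $w_P(\tau_0)$ such that every $Q_m$ lives behind an element of $\tau$. One of them is $\tau_0$. Choose one for which as many $m\in\sigma$ as possible lie below an element of $\tau$. Suppose that $m$ does not, and let $Q_m$ live behind $x\in\tau$. Then $x$ accepts $m$, so we can shift $\tau$ from $x$ to $z:=x\sqcup m\in P$. Each $f\in\tau\sm\{x\}$ becomes $f\sqcap m^*$.

Now $m\le z$, and every $m'\in\sigma$ that lay below an element of $\tau$ still does. A tangle that lived behind $x$ lives behind $z$. Suppose that $Q_{m'}$, with $m'\ne m$, lived behind $f\ne x$, say $f^*\le q\in Q_{m'}$. Then $q\ge x$, so $Q_m$ lives behind $q$, and $q$ accepts $m$. As $m\le m'^*\in Q_{m'}$, we get $q\sqcup m\in Q_{m'}$. So $Q_{m'}$ lives behind $f\sqcap m^*$. The new star thus contradicts our choice, which shows that $\tau\ge\sigma$.

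Among the stars $\tau\ge\sigma$ in $P$ of cost at most $w_P(\tau_0)$, choose one with the fewest elements that are not close to $P$. Note that $\tau\subseteq S_\sigma$. If $x\in\tau$ is not close to $P$, shift $\tau$ from $x$ to the separation $v\in S_\sigma$ given by Lemma~\ref{lem:push}(ii). If $m\le f\in\tau\sm\{x\}$, then $m\le v$ or $m\le f\sqcap v^*$, so the new star is again at least $\sigma$. Since $f^*\preceq f^*\sqcup v$, elements close to $P$ remain close to $P$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If there is no tangle, then $\tN=\emptyset$, and we apply Corollary~\ref{cor:DO} with $k=1$ and $D=\emptyset$. So assume that there is a tangle. Good separations are not small, so the nodes of $\tN$ are the stars of an $S$-tree $\tilde T$.

We first locate the maximal tangles. Let $P$ be one, and suppose that $P$ does not orient $n\in\tN$. Let $n$ and $n^*$ be close to the tangles $R$ and $R'$. Neither of $P,R$ includes the other, so there is $n'\in\tN\cap P$ with $n'^*\in R$. As $|n'|<|n|$, Lemma~\ref{lem:close}(iv) gives $n'^*\in R'$. Since $n$ and $n'$ are nested, the consistency of $R$ and $R'$ implies that $n\le n'$ or $n^*\le n'$. Hence $\hP\cap\tN$ is a consistent orientation of $\tN$ whose maximal elements lie in $P$. They form the unique node $\sigma_P$ of $\tN$ that is included in $P$.

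Every tangle $Q\not\subseteq P$ is distinguished from $P$ by $\tN$, and so lives behind an element of $\sigma_P$. Thus $\sigma_P$ is exclusive, and distinct maximal tangles have distinct nodes. The remaining nodes of $\tN$ are included in no tangle.

For each node $\sigma$ of $\tN$ we now construct an $S$-tree $T_\sigma$ that has, for every $s\in\sigma$, a designated leaf with leaf separation $s$.

\smallskip
\emph{Case 1: $\sigma=\sigma_P$.} Apply Lemma~\ref{lem:ess} to an exclusive star of minimum cost. The resulting star $\tau\ge\sigma$ is exclusive, so it has minimum cost too. Each $m\in\sigma$ lies below exactly one element of $\tau$, because $m$ is not small.

Let $u\in\tau$, and let a tangle $Q$ live behind $u$. Then $Q\not\subseteq P$, so $Q$ lives behind some $m\in\sigma$. We have $m\le u$, as otherwise $u\le m^*\in\hQ$. So Lemma~\ref{lem:ref} applies to $P$, $u$ and $\{m\in\sigma:m\le u\}$. Let $T_\sigma$ arise from the resulting $P$-trees, one for each $u\in\tau$, by identifying their roots to a node $t_P$. Its star is $\tau$.

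\smallskip
\emph{Case 2: no tangle includes $\sigma$.} Choose $u^*\in\sigma$ of maximum order, and let $u$ and $u^*$ be close to the tangles $P$ and $P'$. Let a tangle $Q$ live behind $u$. We show that it lives behind an element of $\sigma\sm\{u^*\}$. If $Q$ orients $u$, then it orients all of $\sigma$, and this holds because $u^*\in Q$ and $\sigma\not\subseteq Q$.

Otherwise $u^*\le q\in Q$ with $|q|<|u|$, and $q^*\in P$. So there is $n\in\tN\cap P$ with $n^*\in Q$ and $|n|<|u|$. By Lemma~\ref{lem:close}(iv), also $n\in P'$. One of $n,n^*$ lies below some $s\in\sigma$. Since $s\in\hP\cup P'$, it must be $n$. Thus $Q$ lives behind $s$, and $s\ne u^*$ because $u\notin\hQ$.

Let $T_\sigma$ be the tree that Lemma~\ref{lem:ref} provides for $P$, $u$ and $\sigma\sm\{u^*\}$. Its root is the designated leaf for $u^*$.

\smallskip
No two designated leaves are adjacent, since no node of $\tN$ contains two inverse separations. For each edge of $\tilde T$, with values $s\in\sigma$ and $s^*\in\sigma'$ say, delete the two corresponding leaves of $T_\sigma$ and $T_{\sigma'}$ and join their neighbours by an edge with these values. We obtain an $S$-tree $T$ that refines $\tN$ and satisfies (D1) and (D2).

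For (D3), consider an edge of order at least $k$. It comes from one of the trees given by Lemma~\ref{lem:ref}. As all labels there are efficient, the orders do not decrease on the way from this edge to the top edge, whose label is $u$, say. In Case~1 the top edge is incident with $t_P$ and $u\in P$, as required. In Case~2, $u$ is close to a maximal tangle $R$ by Lemma~\ref{lem:close}(iii). Then $u$ points towards $t_R$, and the edges on the path from it to $t_R$ have values $f\ge u$ in $\widehat R$. Since $u$ is efficient in $R$, they all have order at least $|u|\ge k$. Moreover, $R$ orients $u$ and so has order greater than $k$.
\end{proof}

As an application we extend \cite[Theorem~1.3]{A2}, from whose proof we borrow the notion of a narrow set. A star in a tangle $P$ is \emph{proper} if its elements are pairwise incomparable. The proper stars in $P$ are partially ordered by $\le$.

\begin{corollary}\label{cor:max}
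Suppose that $U$ is distributive and that $\cF$ contains every star $\{r,s^*\}\subseteq S$ such that $r\le s$ and $r\vee s^*$ is co-small. Let $\tN$ be as in Theorem~\ref{thm:2}, with $\Gamma$ trivial. Then some $S$-tree refines $\tN$ and displays the tangles so that each $\sigma_{t_P}$ is a maximal proper star in $P$.
\end{corollary}

\begin{proof}
Call $R\subseteq P$ \emph{narrow} if $x^*\vee\bigvee R$ is co-small for all $x\in P$. If $b:=a\vee r\vee s$ is co-small, then so is $a\vee r\vee(s\wedge r^*)$. Indeed, this equals $b\wedge c$ for $c:=a\vee r\vee r^*$, and both $b^*$ and $c^*$ lie below both $b$ and $c$. So a narrow set with distinct elements $r,s$ stays narrow if we replace $s$ by $s\wedge r^*\in P$. Hence we obtain a cost function by letting $w_P(\tau)$ be the number of elements of $\tau$ if $\tau$ is narrow, and $\infty$ otherwise.

We show that $P$ has a narrow exclusive star. Let $\sigma:=\sigma_P$. For $x\in P$, the separation $x'\in P\cap S_\sigma$ constructed in Lemma~\ref{lem:push}(i) satisfies $x'^*\le x^*\vee\bigvee\sigma$. As $x'\vee x'^*$ is co-small, $R:=P\cap S_\sigma\supseteq\sigma$ is narrow. As long as $R$ is not a star, take distinct $r,s\in R$ with $s\not\le r^*$. By (S0) and symmetry, $|s\wedge r^*|\le|s|$; replace $s$ by the strictly smaller $s\wedge r^*$. The set $R$ remains a narrow subset of $P\cap S_\sigma$ with $R\ge\sigma$. So we end with a narrow exclusive star.

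Apply Theorem~\ref{thm:2}. Then $\tau:=\sigma_{t_P}$ is a narrow exclusive star with the fewest elements, so it is proper. By construction, its elements are efficient in $P$. Let $\tau'\ge\tau$ be a maximal proper star in $P$, and assign each $f\in\tau$ to an element of $\tau'$ above it, to itself if possible.

Let $s\in\tau'\sm\tau$, and let $A$ be the set assigned to $s$. The elements of $\tau\sm A$ lie below $s^*$. So $(\tau\sm A)\cup\{s\}$ is a narrow exclusive star, and hence $|A|\le1$. Moreover $s^*\vee\bigvee A=s^*\vee\bigvee\tau$ is co-small, so $A\cup\{s^*\}\in\cF$. Insert a node with this star next to $t_P$, as a new leaf if $A=\emptyset$ and by subdividing an edge otherwise. Doing this for all $s$ turns the star of $t_P$ into $\tau'$. Property (D3) persists, because $s\in P$ and $|f|\le|s|$ for $f\in A$.
\end{proof}

\section{A canonical tree of tangles with good separations}\label{sec:can}

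To prove Theorem~\ref{thm:1}, it remains to find a $\Gamma$-invariant nested set of good separations. As in \cite{EK} and \cite[Section~5]{A1}, we repeatedly add extremal separations that are nested with those chosen before. The following lemma provides them.

\begin{lemma}\label{lem:max}
Let $\sigma$ be a star such that the inverse of each of its elements is close to some tangle. Let $\cP$ be a set of at least two $k$-tangles that include $\sigma$. Let $E$ be the set of all $s\in S_\sigma$ such that $s$ lies in some member of $\cP$ and $s^*$ is close to some member of $\cP$. Then $E\ne\emptyset$, and the maximal elements of $E$ are good and pairwise nested.
\end{lemma}

\begin{proof}
Take distinct $P,Q\in\cP$. By Lemma~\ref{lem:push}(i), some $x\in S_\sigma$ satisfies $x\in Q$ and $x^*\in P$. By Lemma~\ref{lem:push}(ii), some $v\in S_\sigma$ with $x\preceq v$ is close to $Q$. Then $v^*\in P$, so $v^*\in E$.

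Let $s$ be maximal in $E$, with $s^*$ close to $Q_s\in\cP$. By Lemma~\ref{lem:close}(i),
\begin{equation}\label{eq:max}
\text{if $s\preceq t\in S_\sigma$ and $t$ lies in a member of $\cP$, then $t=s$.}
\end{equation}
So Lemma~\ref{lem:push}(ii) shows that $s$ is close to every member of $\cP$ that contains it. In particular, $s$ is good.

Let $r\ne s$ also be maximal in $E$, with $r^*$ close to $Q_r\in\cP$. Suppose first that there are $P,P'\in\cP$ with $r,s^*\in P$ and $r^*,s\in P'$. As $s$ is close to $P'$, Lemma~\ref{lem:acc}(ii) shows that $r$ accepts $s^*$. Hence $r\sqcup s^*\in P\cap S_\sigma$, and \eqref{eq:max} for $r$ gives $s^*\le r$. So $r$ and $s$ are nested.

Otherwise we may assume that every member of $\cP$ that contains $s$ also contains $r$. Then $s^*\in Q_r$, so $s$ accepts $r$. Thus $s\sqcup r$ lies in every member of $\cP$ that contains $s$, and \eqref{eq:max} gives $r\le s$. This contradicts the maximality of $r$.
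\end{proof}

\begin{theorem}\label{thm:can}
There is a $\Gamma$-invariant nested set of good separations that distinguishes the tangles efficiently.
\end{theorem}

\begin{proof}
We start with $M=\emptyset$ and enlarge it, keeping it a $\Gamma$-invariant nested set of good separations. Let $k$ be minimal such that $M\cap S_k$ fails to distinguish two $k$-tangles; if there is no such $k$, we are done. This $k$ never decreases, and we only add elements of $S_k$. So $M\subseteq S_k$.

Call two $k$-tangles equivalent if they agree on $M$. For each class $\cP$ with at least two members, let $\sigma$ be the set of maximal elements of their common orientation of $M$. This is a star. Add to $M$ the maximal elements of the set $E$ from Lemma~\ref{lem:max}, and their inverses.

These separations are good, and they are new since they distinguish members of $\cP$. They are nested with each other, and with $M$ because they lie in $S_\sigma$. Now let $x$ and $y$ come from different classes. Some $m\in M$ lies in the members of the first class while $m^*$ lies in those of the second. Then $m$ lies below $x$ or $x^*$, and $m^*$ lies below $y$ or $y^*$, so $x$ and $y$ are nested. Since $\Gamma$ permutes the classes and preserves closeness, the enlarged set is $\Gamma$-invariant. As $S$ is finite, the process ends.
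\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\Gamma$ be the group of all automorphisms of $S$ that preserve $\cF$ and the order function. Apply Theorem~\ref{thm:2}, with cost $0$, to the set from Theorem~\ref{thm:can}.
\end{proof}

\section{Tangles in graphs}\label{sec:graphs}

The separations $(A,B)$ of a graph $G$ form a universe, with $(A,B)\vee(C,D)=(A\cup C,B\cap D)$ and the submodular order $|(A,B)|=|A\cap B|$. In this section $S_k(G)$ refers to this order. A set of separations \emph{covers} $G$ if the subgraphs $G[A]$ on its \emph{small sides} $A$ have union $G$. A $k$-tangle of $G$ is an orientation of $S_k(G)$ in which no three or fewer separations cover $G$. Let $\cT^*$ be the set of stars of at most three separations that cover $G$. For $k\le|G|$, the $k$-tangles of $G$ are precisely the $\cT^*$-tangles of $S_k(G)$ \cite[Lemma~4.2]{DOg}.

Every shift of a star in $\cT^*$ lies in $\cT^*$. The sets $\{s^*\}$ with $s$ small, $\{r,s,(r\vee s)^*\}$ and $\{n^*,x\wedge n,x^*\wedge n\}$ all cover $G$, and covering is preserved if we enlarge separations. So $\cT^*$ is friendly for each of the order functions below. The \emph{interior} of a star $\tau$ is $\bigcap_{(A,B)\in\tau}B$. The interiors of the stars of an $S$-tree form a tree-decomposition whose edges induce the values of the tree.

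\begin{proof}[Proof of Theorem~\ref{thm:3}]
Give $S:=S_b(G)$ the order function $\|s\|:=\max\{|s|-a+1,0\}$. It satisfies (S): for $\|r\|=0$ because $S_a(G)$ is submodular, and for $\|r\|>0$ because $|\cdot|$ is. The $\cT^*$-tangles for this order function are the members of $\cP$. Let $\Gamma$ be trivial.

Let $s\in P$ distinguish $P$ and $Q$ efficiently, and let $m\ge s$ be maximal in $P$. Every $y\le m$ in $S$ satisfies $|y\wedge s|\le|y|$, since otherwise $y\vee s$ would distinguish $P$ and $Q$ and have order less than $|s|$. So $s$ is close to $P$, and likewise $s^*$ is close to $Q$. Hence the given tree-decomposition induces good separations. By Theorem~\ref{thm:2}, it remains to show that the size of the interior is a cost function.

Let $z=(C,D)\in P$ emulate $x=(A,B)\in\tau$. We claim that $|z|\le|x|$. This is clear if $|x|\ge a-1$. Otherwise let $Y\subseteq D\sm C$ be as large as possible subject to $|Y|\le a-1-|x|$. Then $y:=(A\cup Y,B)\ge x$ has $\|y\|=0$, so $y\vee z=(C\cup Y,D)$ has order $|z|+|Y|\le a-1$. If $Y=D\sm C$, then $|D|<a$, and $P$ contains the separations $(D,V(G))$ and $z$, which cover $G$. So $|Y|=a-1-|x|$, and the claim follows.

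If $I$ is the interior of $\tau$, then $I\cap A=A\cap B$, and the interior of $\tau[x,z]$ is contained in $(C\cap D)\cup(I\sm A)$. Its size is therefore at most $|x|+|I\sm A|=|I|$.
\end{proof}

We end with the two examples announced in the introduction. Let $H$ be the prism with triangles $X=\{x_1,x_2,x_3\}$ and $Y=\{y_1,y_2,y_3\}$ and \emph{rungs} $\{x_i,y_i\}$. Give the rungs weight $5$, the edges in $X$ weight $4$, and the edges in $Y$ weight $c\in\{4,6\}$. Let $G_c$ be the union of six cliques $K_v$, one for each $v\in V(H)$. Each has $100$ private vertices, no vertex lies in three of them, and $|K_u\cap K_v|$ is the weight of $uv$, or $0$ if $uv$ is not an edge.

For a separation $s=(A,B)$ of order at most $20$, put $Z(s):=\{v:K_v\subseteq A\}$. This map is monotone and sends inverses to complements. At most three such separations cover $G_c$ if and only if their sets $Z(s)$ cover $V(H)$. The order of $s$ is at least the weight of the cut defined by $Z(s)$, and each cut $Z$ of weight at most $20$ comes from a separation $s_Z$ of exactly that order. Up to complements, the cuts of weight at most $20$ are those with a numerical entry in this table:
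\[
\begin{array}{c|ccccccc}
Z&\emptyset&\{x_i\}&\{y_i\}&X&\{x_i,y_i\}&\{x_i,x_j\}&\{y_i,y_j\}\\\hline
c=4&0&13&13&15&16&18&18\\
c=6&0&13&17&15&20&18&-
\end{array}
\]
For every $k\le21$ and $v\in V(H)$, the separations in $S_k(G_c)$ with $v\notin Z(s)$ form a $k$-tangle $R_v$. The separations in $S_{16}(G_c)$ with $|Z(s)\cap X|\le1$ form a $16$-tangle $Q_X$, because no three of the sets $\emptyset$, $\{v\}$ and $Y$ cover $V(H)$. We also need the following fact.
\begin{equation}\label{eq:cover}
\parbox{0.85\textwidth}{If $k\le21$ exceeds the weight of the cut defined by a rung, then no $k$-tangle includes a star whose sets $Z(s)$ cover $V(H)$.}
\end{equation}
Indeed, such a tangle would contain $s_{\{v\}}$ for every $v$, and hence $s_Z$ for each of the three rungs $Z$. These three separations cover $G_c$.

\begin{example}\label{ex:1}
\emph{Every $S_{17}(G_4)$-tree that distinguishes all the $16$-tangles of $G_4$ has a node that neither has its star in $\cT^*$ nor is home to a $17$-tangle.}

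By symmetry there is a $16$-tangle $Q_Y$ like $Q_X$. Only separations with $Z(s)\in\{X,Y\}$ distinguish these two, so the tree has such an edge. By nestedness, no edge has a rung as its set $Z(s)$. Direct every edge so that its value satisfies $|Z(s)\cap X|\le1$. Then each $Z(s)$ is empty, a singleton or $Y$. Let $t$ be a sink; by monotonicity, all edges are directed towards $t$. For each $v$, some edge distinguishes $Q_X$ from $R_v$, and its value has $v\in Z(s)$. So the sets $Z(s)$ with $s\in\sigma_t$ cover $V(H)$, which needs at least four of them. Hence $\sigma_t\notin\cT^*$, and by \eqref{eq:cover} no $17$-tangle lives at $t$.
\end{example}

\begin{example}\label{ex:2}
\emph{Theorem~\ref{thm:1} becomes false if we replace \textup{(S)} by \textup{(S0)}.}

On $S:=S_{21}(G_6)$, put $\|s\|:=0$ if $|s|<16$ and $\|s\|:=1$ otherwise. This order function inherits (S0) from $|\cdot|$, and its $\cT^*$-tangles are the $16$-tangles and the $21$-tangles of $G_6$. Suppose that $\tN$ and an $S$-tree are as in Theorem~\ref{thm:1}. To distinguish $Q_X$ from $R_{y_1}$, the set $\tN$ contains a separation with $Z(s)=X$. So no edge of the tree has a rung as its set $Z(s)$. To distinguish the $21$-tangles $R_{y_1}$ and $R_{y_2}$, the set $\tN$ then contains a separation with $Z(s)=\{y_i\}$ for some $i$. As $\tN$ is invariant under the rotation of the prism, it does so for every $i$.

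Direct every edge so that its value satisfies $|Z(s)\cap Y|\le1$, and let $t$ be a sink. The sets $Z(s)$ with $s\in\sigma_t$ cover $V(H)$, and they include the three sets $\{y_i\}$. So $\sigma_t\notin\cT^*$. A tangle living at $t$ would orient a separation of order at least $17$ and thus be a $21$-tangle, contrary to \eqref{eq:cover}. So (D1) and (D2) cannot both hold.
\end{example}

\section{Outlook}

We leave two questions open. First, Theorem~\ref{thm:can} supplies a set $\tN$ for Corollary~\ref{cor:max} that is fixed under all automorphisms of $U$ preserving $S$, $\cF$ and the order function. We do not know whether it can be made invariant under the corresponding automorphisms of $S$ alone, as in Theorem~\ref{thm:1}. Our proof does not give this, because narrowness is defined in terms of $U$.

Second, let $P$ be a maximal tangle of a graph, of order $k$ say. Example~\ref{ex:1} shows that its node cannot always be split further into stars in $\cT^*$ by separations of order at most $k$, although $P$ extends to no $(k+1)$-tangle. It would be interesting to determine the least order, as a function of $k$, that always suffices for a suitable choice of this node.

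\end{document}
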